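\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{\bf Normalizable States and a Quantized Cosmological Constant for the Dynamical Vacuum in a Minimal-Length Scenario}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve, without expanding in $\beta$, the Wheeler-DeWitt equation of a flat universe filled with dynamical vacuum when the scale factor obeys $[\hat X,\hat P]=i/(1-\beta\hat P^2)$. This model had been solved only to ${\cal O}(\beta^2)$ and for small scale factors, with the conclusion that its stationary states have infinite norm. We show that the exact stationary states have finite norm and form a basis. The vacuum energy takes discrete values, which have a maximum and accumulate only at zero. We obtain the exact quantization condition, the asymptotic levels and a non-analytic correction to the wave function. We also give a necessary and sufficient condition for a minimal-length algebra $[\hat X,\hat P]=if(\hat P)$ to quantize the cosmological constant.\\
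{\scriptsize Keywords: generalized uncertainty principle; minimal length; Wheeler-DeWitt equation; cosmological constant; dynamical vacuum.}
\end{abstract}

\section{Introduction}

Most approaches to quantum gravity suggest that distances cannot be resolved below a minimal length. A simple way to explore the consequences is to deform the canonical commutator, which leads to a generalized uncertainty principle (GUP) \cite{KMM,Pedram}. Quantum cosmology is a natural testing ground, since the Wheeler-DeWitt (WDW) equation in mini-superspace has few degrees of freedom.

Alvarenga and Lemos \cite{AL} described the vacuum as a Schutz fluid \cite{Schutz}. The fluid supplies a time variable, and the cosmological constant becomes an eigenvalue. In the flat case its spectrum is continuous and no stationary state is normalizable. Gusson, Gon\c{c}alves, Furtado, Fabris and Nogueira \cite{GGFFN} combined this model with the GUP of Pedram \cite{Pedram}. They found the wave function to ${\cal O}(\beta^2)$ for small scale factors. They then joined it to the undeformed solution at large scale factors and concluded that the norm remains infinite.

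Related cosmological models have been treated with truncated GUP's \cite{Vakili,Majumder}. Garattini and Faizal \cite{GF} regarded the cosmological constant as an eigenvalue of a fourth-order deformed WDW equation and estimated it with trial functions. Discrete negative values arise without any deformation when dust is present \cite{MSS}. A compact phase space bounds the cosmological constant and produces a recollapse \cite{AMR}. Pedram's algebra has recently been used to obtain a semiclassical black hole mass spectrum \cite{JM}. As far as we know, the model of \cite{GGFFN} has not been solved beyond perturbation theory.

Our starting point is that a minimal length amounts to a cutoff on the canonical momentum \cite{MNT,SPN,BPW}, which no finite order in $\beta$ detects. Classically, a vacuum energy density $\omega$ gives $|P|=\sqrt{24\omega}\,a^2$. The bound $|P|\le\beta^{-1/2}$ is therefore reached at $a=(24\omega\beta)^{-1/4}$, so the deformation cannot be neglected at large scale factors.

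In this work we keep the Hamiltonian, the inner product and the conditions at $a=0$ of \cite{GGFFN}, and we treat the algebra exactly. We prove the following.
\begin{enumerate}
\item The stationary states are given by convergent series, have finite norm and form a basis. The levels $\omega_1>\omega_2>\dots>0$ are simple, and $3.85\times10^{-6}<\beta^3\omega_1<4.40\times10^{-6}$.
\item For large $n$,
\begin{equation}\label{levels}
\omega_n=\frac{1}{24\beta^3}\left[\frac{8}{21\pi\left(n+\frac16+o(1)\right)}\right]^4 .
\end{equation}
\item The ${\cal O}(\beta)$ term of the quasi-position wave function of \cite{GGFFN} is correct. The next term is of order $\beta^{11/8}$, rather than $\beta^2$, and we compute it.
\item An arbitrary minimal-length algebra $[\hat X,\hat P]=if(\hat P)$ gives a discrete positive spectrum if and only if $P\big(\int_P^{P_{max}}dq/f(q)\big)^2\to0$ as $P\to P_{max}$.
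\end{enumerate}

Section \ref{MLS} recalls the exact representation of the algebra, and Section \ref{Model} the undeformed model. The four results are derived in Section \ref{QC}. Section \ref{Concl} contains our conclusions.

\section{Minimal-Length Scenario}\label{MLS}

We set $\hbar=1$. Let $[\hat X,\hat P]=if(\hat P)$, with $f$ even, continuous and positive for $|P|<P_{max}\le\infty$. Define
\begin{equation}
p=\int_0^P\frac{dq}{f(q)},\qquad \ell(P)=\int_P^{P_{max}}\frac{dq}{f(q)},\qquad L=\ell(0).
\end{equation}
A minimal length exists exactly when $L<\infty$ \cite{MNT}, and we assume this throughout. The algebra is represented on the interval $|p|<L$ by $\hat X=i\,d/dp$ and $\hat P=g(p)$, where $g$ is the inverse of $p(P)$. The function $g$ is odd and increasing, and $\ell(g(p))=L-p$.

Except in Subsection \ref{other}, we take $f=1/(1-\beta P^2)$. Then $p=P-\beta P^3/3$ and
\begin{equation}\label{G}
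L=\frac{2}{3\sqrt\beta},\qquad g(p)=L\,G(p/L),\qquad G(s)=3\sin\left(\tfrac13\arcsin s\right).
\end{equation}
We have $s\le G(s)\le\frac32$ on $[0,1]$. The function $G$ is analytic for $|s|<1$, and near $s=1$ it is an analytic function of $\sqrt{1-s}$. Truncating the series $g^2=p^2+\frac23\beta p^4+\frac79\beta^2p^6+\dots$ gives the kinetic operator of \cite{GGFFN}.

An odd state with momentum amplitude $u$ has the formal ``position'' wave function
\begin{equation}\label{pos}
\varphi(x)=\int_0^L u(p)\sin(px)\,dp .
\end{equation}
Its projection on the maximal localization states \cite{DGS,GGFFN} is, up to a constant, the quasi-position wave function
\begin{equation}\label{qp}
\varphi_{qp}(\xi)=\frac{\varphi(\xi+b\sqrt\beta)+\varphi(\xi-b\sqrt\beta)}{2}
=\int_0^L u(p)\cos\frac{\pi p}{2L}\,\sin(p\xi)\,dp ,
\end{equation}
where $b=3\pi/4$.

\section{The Model}\label{Model}

In units with $16\pi G_N=c=1$, the constraint for a flat universe filled with vacuum fluid is \cite{AL,GGFFN}
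\begin{equation}
-\frac{p_a^2}{24a}+a^3p_T=0 .
\end{equation}
The value $\omega$ of $p_T$ is the vacuum energy density, and $\omega/2$ is the effective cosmological constant. With $t=-T$, $a\to x$ and $p_a\to\hat P$, the WDW equation and its inner product are
\begin{equation}\label{wdw}
24\,i\,x^4\partial_t\psi=\hat P^2\psi,\qquad \langle\psi_1|\psi_2\rangle=\int_0^\infty x^4\,\psi_1^*\psi_2\,dx .
\end{equation}
Stationary states have the form $e^{-i\omega t}\varphi(x)$.

For $\beta=0$ and $24\omega=1$ the equation is $\varphi''+x^4\varphi=0$. Its solution with $\varphi(0)=0$ and $\varphi'(0)=1$ is odd and entire. For $x>0$ it reads
\begin{equation}\label{phi0}
\varphi_0(x)=6^{1/6}\,\Gamma\!\left(\tfrac76\right)\sqrt x\,J_{1/6}\!\left(\frac{x^3}{3}\right)
=\frac{\sqrt\pi A}{x}\left[\cos\frac{x^3-\pi}{3}+{\cal O}(x^{-3})\right],
\end{equation}
where $A=6^{2/3}\Gamma(7/6)/\pi$. Its norm (\ref{wdw}) is infinite.

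\section{The Exact Quantum Model}\label{QC}

\subsection{The Wheeler-DeWitt equation in momentum space}

Because $|p|\le L$, every wave function is entire. The conditions $\varphi^{(2j)}(0)=0$ adopted in \cite{GGFFN} then say that $\varphi$ is odd, so it has the form (\ref{pos}). By Plancherel's theorem, the norm (\ref{wdw}) is finite exactly when the odd extension of $u$, continued by zero, has a square-integrable second derivative on the whole line. The Hilbert space is therefore
\begin{equation}
{\cal H}=\{u:\ u''\in L^2(0,L),\ \ u(0)=u(L)=u'(L)=0\},\qquad \|u\|^2=\int_0^L|u''|^2dp ,
\end{equation}
where a factor $\pi/2$ has been dropped from the squared norm.

We impose the WDW equation by requiring its matrix element with every state $\tilde u\in{\cal H}$ to vanish. This gives $i\partial_tu=\hat Hu$, with
\begin{equation}\label{form}
\langle\tilde u|\hat Hu\rangle=\frac1{24}\int_0^L g^2\,\tilde u^*u\,dp .
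\end{equation}
For Pedram's algebra $g$ is bounded, and the embedding of ${\cal H}$ in $L^2(0,L)$ is compact. Hence $\hat H$ is compact, self-adjoint and strictly positive, and there is no self-adjoint extension to choose. Its eigenvectors form an orthogonal basis, and its eigenvalues are positive and tend to zero.

Integration by parts turns the eigenvalue equation into
\begin{equation}\label{beam}
24\omega\,u''''=g^2u,\qquad u(0)=u''(0)=u(L)=u'(L)=0 .
\end{equation}
This is the equation $24\omega\hat X^4u=\hat P^2u$ in momentum space. It is also the equation of a vibrating beam, hinged at one end and clamped at the other.\footnote{In ``position'' space it gives $24\omega x^4\varphi-\hat P^2\varphi=24\omega\,[u''(L)\,x\cos Lx-u'''(L)\sin Lx]$. The right-hand side is supported at $p=\pm L$, and its integral against any state vanishes. Requiring it to vanish pointwise would force $u=0$, so the projection on ${\cal H}$ is necessary.}

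\subsection{Exact solution}

Put $s=p/L$ and
\begin{equation}
\lambda=\frac{L^6}{24\omega}=\frac{8}{2187\,\beta^3\omega}.
\end{equation}
Equation (\ref{beam}) becomes $u''''=\lambda G^2u$ on $[0,1]$. The solutions with $u(0)=u''(0)=0$ are spanned by
\begin{equation}\label{series}
u_j=\sum_{m=0}^\infty\lambda^mV^m\!\left[\frac{s^j}{j!}\right]\quad(j=1,3),\qquad
(Vh)(s)=\frac16\int_0^s(s-r)^3G(r)^2h(r)\,dr .
\end{equation}
The coefficient of $\lambda^m$ is at most $(9/4)^m/(4m+j)!$, with a similar bound for its derivative. The series therefore define entire functions of $\lambda$ of order at most $1/4$. In the variable $y=\sqrt\beta P$ we have $s=(3y-y^3)/2$ and $G=3y/2$, so every coefficient is a polynomial in $y$ with rational coefficients.

For $\lambda>0$, the function $u_1$ and its first three derivatives are positive on $(0,1]$. Up to a factor, the only combination that vanishes at $s=1$ is then
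\begin{equation}\label{w}
w_\lambda(s)=u_1(1)\,u_3(s)-u_3(1)\,u_1(s).
\end{equation}
It follows that the levels are simple and that the exact quantization condition is
\begin{equation}\label{D}
D(\lambda):=3w_\lambda'(1)=0,\qquad D(0)=1 .
\end{equation}
Since $D/3$ is the determinant of the two conditions at $s=1$, all its zeros are eigenvalues, and so they are real and positive. Call them $\lambda_1<\lambda_2<\dots$. The stationary states, for all values of the scale factor, follow by inserting $u(p)=w_{\lambda_n}(p/L)$ in (\ref{pos}) and (\ref{qp}).

Now differentiate $w_\lambda''''=\lambda G^2w_\lambda$ with respect to $\lambda$, multiply by $w_\lambda$ and integrate by parts. At $\lambda=\lambda_n$ only one boundary term survives, and we obtain
\begin{equation}\label{norm}
\int_0^1(w_{\lambda_n}'')^2ds=\lambda_n\int_0^1G^2w_{\lambda_n}^2ds=\frac{\lambda_n}{3}\,w_{\lambda_n}''(1)\,D'(\lambda_n).
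\end{equation}
In particular the zeros of $D$ are simple. Hadamard's factorization theorem gives $D(\lambda)=\prod_n(1-\lambda/\lambda_n)$. Expanding (\ref{D}) to first order in $\lambda$, we find
\begin{equation}
\sum_n\frac1{\lambda_n}=-D'(0)=\frac1{12}\int_0^1G^2\,(3s^2-8s^3+6s^4-s^6)\,ds .
\end{equation}

To evaluate this, let $m_j=\int_0^1y^2s^jds$ and $I_r=\int_0^12y\,s^rdy$, so that $m_j=(1-I_{j+1})/(j+1)$. Substitute $s=\sin\alpha$, $y=2\sin(\alpha/3)$ and integrate twice by parts. This gives
\[
(9r^2-4)I_r=9r(r-1)I_{r-2}+4\quad(r\ge2),\qquad I_0=1,\quad I_1=\tfrac45 .
\]
Hence $m_2=\frac{149}{1155}$, $m_3=\frac{247}{2240}$, $m_4=\frac{8213}{85085}$ and $m_6=\frac{577207}{7436429}$, and we get the exact sum rule
\begin{equation}
\sum_n\omega_n=\frac{3m_2-8m_3+6m_4-m_6}{1458\,\beta^3}=\frac{1907683}{297457160}\cdot\frac1{1458\,\beta^3}.
\end{equation}
This is an upper bound for $\omega_1$. For a lower bound we use the trial function $s(1-s^2)^2$, whose squared norm is $64/7$:
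\[
\beta^3\omega_1\ge\tfrac{7}{7776}\,(m_2-4m_4+6m_6-4m_8+m_{10}).
\]
With $m_8=0.065146\ldots$ and $m_{10}=0.056259\ldots$, the bracket exceeds $0.00428$. Therefore
\begin{equation}
3.85\times10^{-6}<\beta^3\omega_1<4.40\times10^{-6}.
\end{equation}

\subsection{The levels for large $n$}\label{large}

The products $\beta^3\omega_n$ are pure numbers, so the limit $n\to\infty$ is the same as $\beta\to0$ at fixed $\omega$. In this subsection and the next we rescale
\begin{equation}\label{units}
x\to(24\omega)^{1/6}x,\qquad p\to(24\omega)^{-1/6}p,\qquad\beta\to(24\omega)^{1/3}\beta ,
\end{equation}
which sets $24\omega=1$. Then $L=\lambda^{1/6}\to\infty$, and the equation is $v''''=\kappa^4v$ with $\kappa=\sqrt{g}$. We define
\begin{equation}\label{Theta}
\kappa_L=\kappa(L)=\beta^{-1/4},\qquad\theta=\int_0^p\kappa\,dp',\qquad
\Theta=\theta(L)=\int_0^{\beta^{-1/2}}\!\!\sqrt P\,(1-\beta P^2)\,dP=\frac{8}{21}\beta^{-3/4}.
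\end{equation}
Constants $C$ are independent of $L$, and $\asymp$ means that a ratio is bounded above and below by positive constants.

\subsubsection{The turning point $p=0$}

As $L\to\infty$, $g^2\to p^2$ on bounded sets. The sine transform $U(p)=\frac2\pi\int_0^\infty\varphi_0\sin(px)\,dx$ is an odd solution of $U''''=p^2U$. Insert the large-argument expansion of the Bessel function (\ref{phi0}) and apply the stationary phase method at $x=\sqrt p$. The result is
\begin{equation}\label{U}
U(p)=A\,p^{-3/4}\left[\sin\left(\tfrac23p^{3/2}+\tfrac{\pi}{12}\right)+{\cal O}(p^{-3/2})\right].
\end{equation}
The same method shows that this expansion may be differentiated.

The odd solution with first derivative $1$ and third derivative $0$ at the origin has non-negative Taylor coefficients, so it is unbounded. Consequently every bounded odd solution is a multiple of $U$, and $U'''(0)\ne0$.

\subsubsection{From the turning point to the cutoff}

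We use Levinson's method of asymptotic diagonalization \cite{Eastham}. The vector $Y=(\kappa^{3/2}v,\ \kappa^{1/2}v',\ \kappa^{-1/2}v'',\ \kappa^{-3/2}v''')$ obeys
\[
\frac{dY}{d\theta}=(S+\eta Q)Y,\qquad\eta=\frac{\kappa'}{\kappa^2},\qquad Q={\rm diag}\left(\tfrac32,\tfrac12,-\tfrac12,-\tfrac32\right),
\]
where $SY=(Y_2,Y_3,Y_4,Y_1)$. The behaviour of $G$ at the two ends of $[0,1]$ gives
\[
|\eta|\le C\left[\theta^{-1}+\Theta^{-1/2}(\Theta-\theta)^{-1/2}\right],\qquad
\left|\frac{d\eta}{d\theta}\right|\le C\left[\theta^{-2}+\Theta^{-1/2}(\Theta-\theta)^{-3/2}\right].
\]

The eigenvectors of $S$ are $e_\mu=(1,\mu,\mu^2,\mu^3)$, with eigenvalues $\mu=\pm1,\pm i$. In this basis the diagonal entries of $Q$ equal $\frac14{\rm tr}\,Q=0$. Hence $Q=BS-SB$ for some real constant matrix $B$.

Let $\tilde\eta$ be $\eta$ times a smooth cutoff in $\Theta-\theta$, equal to $0$ for $\Theta-\theta\le1$ and to $1$ for $\Theta-\theta\ge2$. Put $Y=(1+\tilde\eta B)Z$ on $[\theta_0,\Theta]$, with $\theta_0$ large and fixed. Then $Z(\Theta)=Y(\Theta)$ and $dZ/d\theta=(S+E)Z$, where $\|E\|\le C(|\eta-\tilde\eta|+|\eta\tilde\eta|+|d\tilde\eta/d\theta|)$. The bounds above give
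\begin{equation}\label{E}
\int_\theta^\Theta\|E\|\,d\theta'\le C\left(\theta^{-1}+\Theta^{-1/2}\right).
\end{equation}

Write $Z=\sum_\mu Z_\mu e_\mu$. For any large $L$, let $v$ be a non-zero real odd solution with $v(L)=0$. This condition says that $Z_1=-(Z_i+Z_{-i}+Z_{-1})$ at $\theta=\Theta$. Integrate the equations for $Z_{\pm i}$ and $Z_{-1}$ forward from $\theta_0$, and the equation for $Z_1$ backward from $\Theta$. All the propagators have modulus at most one, so
\[
\sup|Z|\le C|Z(\theta_0)|+C\left(\theta_0^{-1}+\Theta^{-1/2}\right)\sup|Z| .
\]
For $\theta_0$ and $\Theta$ large enough, it follows that $\sup|Z|\le C|Z(\theta_0)|$.

Normalize for the moment by $v'(0)^2+v'''(0)^2=1$. Then $|Z(\theta_0)|\le C$, and therefore
\begin{equation}\label{bound}
|v(p)|\le C(1+p)^{-3/4}\qquad(0\le p\le L).
\end{equation}
Every limit point of $v$ as $L\to\infty$ is thus a non-zero bounded odd solution of the limiting equation, that is, a multiple of $U$. We may therefore normalize instead by $v'''(0)=U'''(0)$. The bound (\ref{bound}) still holds, and $v\to U$, with three derivatives, on bounded sets.

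By (\ref{E}), the quantity $Z_ie^{-i\theta}$ changes by ${\cal O}(\theta^{-1}+\Theta^{-1/2})$ between $\theta$ and $\Theta$. Let $L\to\infty$ and then $\theta\to\infty$, and use (\ref{U}). We get
\[
Z_i(\Theta)=\frac{A}{2i}\,e^{i\phi}+o(1),\qquad\phi=\Theta+\frac{\pi}{12}.
\]
Also $Z_{-i}=Z_i^*$, and integration from $\Theta/2$ gives $Z_{-1}(\Theta)\to0$. The condition $v(L)=0$ then fixes $Z_1(\Theta)=-A\sin\phi+o(1)$. Altogether,
\begin{equation}\label{edge}
Y(\Theta)=-A\left(0,\ \sqrt2\sin\left(\Theta-\tfrac\pi6\right),\ 2\sin\phi,\ \sin\phi+\cos\phi\right)+o(1).
\end{equation}

\subsubsection{Counting the levels}

Comparing third derivatives at the origin gives $w_\lambda(s)=c_\lambda v(Ls)$, where $c_\lambda=u_1(1)/(L^3U'''(0))$ has a fixed sign. Therefore
\begin{equation}\label{DY}
D=3c_\lambda L\kappa_L^{-1/2}Y_2(\Theta),\qquad w_\lambda''(1)=c_\lambda L^2\kappa_L^{1/2}Y_3(\Theta).
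\end{equation}
By (\ref{edge}), $D$ changes sign near $\Theta=\pi(m+\frac16)$ for each large integer $m$, and it has no other large zeros. By (\ref{norm}), (\ref{edge}) and (\ref{DY}), $D'$ has the same sign at all the zeros near one such point, so there is exactly one. Hence
\[
\Theta_n=\pi(n+\delta)+o(1)\qquad\text{for some fixed }\delta\in\tfrac16+\mathbb Z .
\]

We determine $\delta$ by estimating $D$ in two ways at the points $\Theta=\pi\tau$, with $\tau=m+\frac23$.

First consider the solution $Lu_1(p/L)$. All components of its vector $Y$ are positive, so $Z_1\asymp|Z|$. Then $d\ln Z_1/d\theta=1+{\cal O}(\|E\|)$, which gives $Z_1\asymp e^\theta$. By (\ref{E}), the other components are $o(e^\Theta)$ at $\Theta$. Thus $u_1(1)\asymp L^{-1}\kappa_L^{-3/2}e^\Theta$, and (\ref{DY}) gives
\begin{equation}\label{size}
|D|\asymp L^{-4}e^\Theta\asymp\tau^{-8/3}e^{\pi\tau}.
\end{equation}

Second, $D=\prod_n(1-\Theta^4/\Theta_n^4)$. Put $\varepsilon_n=\Theta_n/\pi-n-\delta$, which tends to zero. Replacing $\Theta_n$ by $\pi(n+\delta)$ changes the logarithm of the modulus of the $n$th factor by
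\[
{\cal O}\left(\frac{|\varepsilon_n|}{n}+\frac{|\varepsilon_n|}{|n+\delta-\tau|}\right)\ \ (n\le2\tau),\qquad
{\cal O}\left(\frac{|\varepsilon_n|\,\tau^4}{n^5}\right)\ \ (n>2\tau).
\]
These changes add up to $o(\ln\tau)$. By the reflection formula and Stirling's formula,
\[
\prod_{n\ge1}\left|1-\frac{\tau^4}{(n+\delta)^4}\right|=\prod_{\mu^4=1}\left|\frac{\Gamma(1+\delta)}{\Gamma(1+\delta+\mu\tau)}\right|\asymp\tau^{-2-4\delta}e^{\pi\tau}.
\]
Comparison with (\ref{size}) gives $\delta=\frac16$. Undoing the rescaling (\ref{units}) in (\ref{Theta}) proves Eq.~(\ref{levels}).

\subsection{The wave function for small $\beta$}

We now take $v$ to be the $n$th eigenfunction and expand its wave functions (\ref{pos}) and (\ref{qp}). All estimates are uniform for $x$ in a bounded set.

If $h$ is smooth and compactly supported in $(0,L)$, the differential equation gives
\begin{equation}
\int vh\,dp=\int v\,{\cal T}h\,dp,\qquad{\cal T}h:=(h/g^2)'''' .
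\end{equation}
Iterating this identity yields two estimates.

(a) Let $\sigma$ be smooth and vanish for $p\ge L/2$, with $|\sigma^{(j)}|\le C_j(1+p)^{q-j}$ for all $j$. Then $\int v\sigma e^{ipx}dp={\cal O}(1)$. If $\sigma$ also vanishes for $p\le L/4$, the integral is smaller than every power of $1/L$.

Indeed, after a fixed neighbourhood of $p=0$ is split off, ${\cal T}$ maps $\sigma e^{ipx}$ to a function of the same form with $q$ lowered by $2$. Both claims then follow from (\ref{bound}).

(b) Put $d=L-p$. Let $h$ be smooth for $p<L$ and vanish for $p\le L/4$, with $|h^{(j)}|\le C_jd^{\,\nu}(1+d^{-j})$ for all $j$ and some $\nu\ge0$. Then $\int vh\,dp={\cal O}(\kappa_L^{-\nu-5/2})$.

To see this, note that $|v|\le C\kappa_L^{-3/2}$ on the support of $h$, and split $h$ smoothly at $d\asymp1/\kappa_L$. The part next to the cutoff obeys the claimed bound directly. For the other part, $|(g^{-2})^{(j)}|\le C_j\kappa_L^{-4}d^{-j}$ gives
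\[
|{\cal T}^Nh|\le C\kappa_L^{-4N}d^{\,\nu}(1+d^{-4N}).
\]
Since $L\asymp\kappa_L^2$, the integral of this bound over $1/\kappa_L\le d\le L$ is ${\cal O}(\kappa_L^{-\nu-1})$ for large $N$.

We now split the wave function using a smooth function $\chi$ of $p/L$, equal to $1$ for $p\le L/4$ and to $0$ for $p\ge L/2$.

\subsubsection{The perturbative part}

Let $\Phi(x)=\int_0^L\chi v\sin(px)\,dp$. By (a), all derivatives of $\Phi$ are locally bounded. By (\ref{bound}) and dominated convergence, $\chi v\to U$ in $L^2$. Hence $\Phi\to\varphi_0$ locally, with all derivatives, and ${\cal N}:=\Phi'(0)\to1$.

Integrate by parts four times. The terms containing derivatives of $\chi$ are negligible by (a), so $x^4\Phi=\int\chi g^2v\sin(px)\,dp$ up to an error smaller than every power of $\beta$. On the support of $\chi$ we have $g^2=p^2+\frac23\beta p^4+\beta^2p^6r(p/L)$, with $r$ smooth. Applying (a) once more gives
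\[
\Phi''+x^4\Phi=\tfrac23\beta\,\Phi''''+{\cal O}(\beta^2),
\]
and this relation may be differentiated. As $\Phi(0)=0$, it implies first that $\Phi/{\cal N}=\varphi_0+{\cal O}(\beta)$ with all derivatives. Substituting back, we get $\Phi/{\cal N}=\varphi_0+\beta\varphi_1+{\cal O}(\beta^2)$, where
\begin{equation}
\varphi_1''+x^4\varphi_1=\tfrac23\varphi_0'''',\qquad\varphi_1(0)=\varphi_1'(0)=0 .
\end{equation}
The corresponding part of (\ref{qp}) is $\Phi+\frac12b^2\beta\,\Phi''+{\cal O}(\beta^2)$.

\subsubsection{The contribution of the cutoff}

The remaining part is $\int vW\,dp$. Here $W=(1-\chi)\sin px$ for $\varphi$, and $W=(1-\chi)\cos\frac{\pi p}{2L}\sin px$ for $\varphi_{qp}$. Using the differential equation and $v(L)=v'(L)=0$, we find
\begin{equation}
\int vW\,dp=\frac{v'''(L)W(L)-v''(L)W'(L)}{\kappa_L^4}+\int v\,\frac{W''''}{\kappa_L^4}\,dp+\int v\left(1-\frac{\kappa^4}{\kappa_L^4}\right)W\,dp .
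\end{equation}

By (b) with $\nu=0$, the first integral on the right is ${\cal O}(\kappa_L^{-13/2})$. For the second, the $j$th derivative of $1-\kappa^4/\kappa_L^4$ is ${\cal O}(L^{-1/2}d^{\,1/2-j})$. For $\varphi$, estimate (b) with $\nu=\frac12$ bounds this integral by ${\cal O}(\kappa_L^{-4})$. For $\varphi_{qp}$ we also have $|W^{(j)}|\le C_jL^{-1}d\,(1+d^{-j})$, so (b) with $\nu=\frac32$ gives ${\cal O}(\kappa_L^{-7})$.

At the $n$th level $\phi=n\pi+\frac\pi4+o(1)$. Equation (\ref{edge}) then shows that both $\kappa_L^{-1/2}v''(L)$ and $\kappa_L^{-3/2}v'''(L)$ equal $(-1)^{n+1}\sqrt2A+o(1)$.

For $\varphi$ we have $W(L)=\sin Lx$ and $W'(L)={\cal O}(1)$, so the leading boundary term is of order $\kappa_L^{-5/2}$. For $\varphi_{qp}$ we have $W(L)=0$ and $W'(L)=-b\sqrt\beta\sin Lx$, so it is of order $\kappa_L^{-11/2}$. In both cases it dominates the two integrals. Adding the perturbative part, we conclude that
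\begin{align}
\frac{\varphi(x)}{\cal N}&=\varphi_0(x)-(-1)^n\sqrt2\,A\,\beta^{5/8}\sin\frac{2x}{3\sqrt\beta}+o(\beta^{5/8}),\label{res1}\\
\frac{\varphi_{qp}(\xi)}{\cal N}&=\varphi_0(\xi)+\beta\left[\varphi_1(\xi)-\frac{b^2}{2}\,\xi^4\varphi_0(\xi)\right]\nonumber\\
&\qquad-(-1)^n\sqrt2\,A\,b\,\beta^{11/8}\sin\frac{2\xi}{3\sqrt\beta}+o(\beta^{11/8}).\label{res2}
\end{align}

In the original units, the Taylor series of the bracket in (\ref{res2}) begins with
\[
-(16+12b^2)\,\omega\xi^5+\left(\tfrac{4864}{385}+\tfrac{48}{7}b^2\right)\omega^2\xi^{11},
\]
which is the ${\cal O}(\beta)$ term of \cite{GGFFN}. The oscillating term is larger than the ${\cal O}(\beta^2)$ term found there. In the formal ``position'' representation it is larger even than the ${\cal O}(\beta)$ term. A non-analytic dependence on $\beta$ is also known for the one-dimensional hydrogen atom \cite{PedramH}.

\subsection{Norm and time evolution}

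We return to the original units. The norm of each stationary state is finite and is given by (\ref{norm}). Integrating (\ref{pos}) and (\ref{qp}) by parts shows how the undeformed $1/x$ tail is modified:
\begin{equation}\label{tail}
\varphi(x)=u''(L)\,\frac{\cos Lx}{x^3}+{\cal O}(x^{-4}),\qquad\varphi_{qp}(\xi)={\cal O}(\xi^{-4}).
\end{equation}
Both functions are square-integrable with the quartic weight. States with a definite cosmological constant are therefore realizable.

Every wave packet is a sum $\sum_nc_ne^{-i\omega_nt}\varphi^{[n]}$ over the normalized stationary states $\varphi^{[n]}$. This sum converges in norm uniformly in $t$, so the evolution is almost periodic and returns arbitrarily close to the initial state. Truncating the sum also shows that
\begin{equation}
\lim_{a\to\infty}\ \sup_t\int_a^\infty x^4|\psi(x,t)|^2dx=0 .
\end{equation}
Thus no wave packet escapes to infinite scale factor. The confinement is only by a power law: by (\ref{tail}), the mean of the formal variable $x$ diverges logarithmically in a stationary state.

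\subsection{Other generalized uncertainty principles}\label{other}

Let $f$ now be any function allowed in Section \ref{MLS}. The form (\ref{form}) is non-negative, closed and densely defined in ${\cal H}$, so it defines a self-adjoint operator $\hat H$ with trivial kernel. Put
\begin{equation}
\Omega=\limsup_{P\to P_{max}}P\,\ell(P)^2=\limsup_{p\to L}\,g(p)(L-p)^2 .
\end{equation}
We show that there are three cases.
\begin{enumerate}
\item[(i)] If $\Omega=0$, then $\hat H$ is compact. The normalizable stationary states form a basis, and the levels accumulate only at zero.
\item[(ii)] If $0<\Omega<\infty$, then $\hat H$ is bounded, and the top of its essential spectrum lies between $\Omega^2/12096$ and $2\Omega^2/27$.
\item[(iii)] If $\Omega=\infty$, the spectrum is the whole half-line $[0,\infty)$.
\end{enumerate}

Suppose first that $\Omega<\infty$. Two applications of Hardy's inequality \cite{HLP} give
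\[
\int_0^L\frac{|u|^2}{(L-p)^4}\,dp\le\frac{16}{9}\,\|u\|^2,\qquad u\in{\cal H}.
\]
For any $\Omega'>\Omega$ we have $g\le\Omega'(L-p)^{-2}$ on some interval $(p_0,L)$. That interval contributes to $\hat H$ an operator of norm at most $2\Omega'^2/27$, and $(0,p_0)$ contributes a compact operator. This proves (i) and the upper bound in (ii).

For the lower bound, take the function $r^2(1-r)^2$ on $[0,1]$, rescaled to $(p_0,L)$ and extended by zero. Since $g$ is increasing, its expectation value of $\hat H$ is at least $g(p_0)^2(L-p_0)^4/(24\cdot504)$. After normalization these states tend weakly to zero as $p_0\to L$, which completes (ii).

Now let $\Omega=\infty$, and fix $\omega>0$ and a large number $M$. Choose $p_0$ such that
\[
\sqrt{g(p_0)}\,(L-p_0)>\frac{M}{1-(1+1/M)^{-1/2}},
\]
and define $p_{j+1}=p_j+M/\sqrt{g(p_j)}$. As long as $g(p_{j+1})>(1+1/M)g(p_j)$, the steps are bounded by a geometric series. The points then stay in a fixed compact part of $(0,L)$, where $g$ is bounded, so this growth cannot continue forever. Hence there is an interval of length $M/\sqrt{g_*}$ on which $g_*\le g\le(1+1/M)g_*$.

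Let $u$ be $e^{iKp}$ times a fixed smooth bump rescaled to this interval, with $K^4=g_*^2/(24\omega)$. The product of $K$ and the length of the interval is proportional to $M$. Therefore
\[
\left\|\frac{g^2u-24\omega u''''}{g}\right\|_{L^2}\le\frac{C}{M}\,g_*\|u\|_{L^2}\le\frac{C'}{M}\,\|u\| .
\]
By the Cauchy-Schwarz inequality,
\[
|\langle\tilde u|(\hat H-\omega)u\rangle|\le C''M^{-1}\,\|u\|\,\|\hat H^{1/2}\tilde u\|
\]
for every $\tilde u$ in the domain of the form. If $\omega$ were outside the spectrum, the operator $\hat H^{1/2}(\hat H-\omega)^{-1}$ would be bounded. The choice $\tilde u=(\hat H-\omega)^{-1}u$ would then give $\|u\|^2\le C'''M^{-1}\|u\|^2$, which is false for large $M$. This proves (iii).

The positive spectrum is thus discrete if and only if $\Omega=0$. This holds for every minimal-length algebra with a maximal momentum. If instead $f\sim{\rm const}\cdot P^\gamma$ at infinity, a minimal length exists for all $\gamma>1$, and $P\ell^2\sim{\rm const}\cdot P^{3-2\gamma}$. The levels are then discrete exactly when $\gamma>3/2$, which includes the algebra $f=1+\beta P^2$ of Kempf, Mangano and Mann \cite{KMM}. For $1<\gamma<3/2$ there is a minimal length, yet the spectrum is $[0,\infty)$, as in the undeformed model.

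\section{Conclusion}\label{Concl}

With Pedram's algebra treated exactly, the WDW equation of the dynamical vacuum is a regular fourth-order eigenvalue problem on a finite momentum interval. No unknown boundary data remain, because the norm and the parity conditions fix all of them. The stationary states are normalizable and complete. The cosmological constant is positive, discrete and bounded above, with levels that fall off as $\beta^{-3}n^{-4}$.

The infinite norm found in \cite{GGFFN} comes from using the undeformed solution at large scale factors, where its momentum exceeds the cutoff. Equations (\ref{res1}) and (\ref{res2}) show how much of the perturbative solution survives, and they give the leading term that it misses. The criterion $\Omega=0$ identifies the minimal-length algebras that quantize the cosmological constant.

These results concern the deformation of the pair $(a,p_a)$, with the ordering (\ref{wdw}). Deforming another pair, such as the volume and its momentum, defines a different model. The numerical value of $\beta$ also depends on the normalization of $a$, so we make no claim about the observed cosmological constant. Spatial curvature and other fluids are natural subjects for further work.

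\end{document}
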